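\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage[linktoc=page, colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title[A short proof that the regularized Laplacian concentrates]
{Sparse random graphs: a short proof that the regularized Laplacian concentrates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

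\begin{abstract}
Le, Levina and Vershynin showed that the Laplacian of a sparse inhomogeneous random graph
concentrates once every pair of vertices is given a small extra weight. We give a short,
self-contained proof of their theorem, valid for all values of that weight. Randomness is used
once, in a Chernoff bound followed by a union bound. The remaining work is an integration over
the level sets of a test vector. The argument needs neither Grothendieck's theorems, nor a
decomposition of the graph, nor the case analysis of Kahn and Szemer\'edi. It also removes all
logarithmic factors from the original bound.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Spectral methods for networks rely on the observed Laplacian being close to the Laplacian of
the underlying model. This holds when all expected degrees are much larger than $\log n$
\cite{Oliveira}. When they are bounded it fails, because small components create outlying
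eigenvalues. Le, Levina and Vershynin \cite{LLV15} proved that a regularization suggested in
\cite{ACBL} repairs the failure. The purpose of this paper is to derive their theorem from
first principles in about three pages.

\subsection{Regularized Laplacians concentrate}

Let $M$ be a symmetric matrix with non-negative entries and positive row sums, and let $D$ be
the diagonal matrix of these sums. The {\em Laplacian} of $M$ is
$\LL(M) = I - D^{-1/2} M D^{-1/2}$; its eigenvalues lie in $[0,2]$. We use the following model.

\begin{assumption} \label{as: A}
The $n \times n$ matrix $A$ is symmetric, and its entries $A_{ij}$, $i \le j$, are independent
Bernoulli variables with means $p_{ij}$. The numbers $d \ge e$ and $d_0 \ge 0$ satisfy
$$
p_{ij} \le \frac{d}{n} \quad \text{for all } i,j,
\qquad \sum_{j=1}^n p_{ij} \ge d_0 \quad \text{for all } i.
$$
\end{assumption}

Put $\bar A = \E A$, and let $\one$ be the all-ones vector. For $\tau > 0$, the regularized
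matrices are
$$
A_\tau = A + \tau \one\one^\tran, \qquad \bar A_\tau = \bar A + \tau \one\one^\tran.
$$
We write $\|\cdot\|$ for the operator norm and $C$ for absolute constants. Here is the main
result of \cite{LLV15}.

\begin{theorem}[Le, Levina and Vershynin] \label{thm: LLV}
Suppose Assumption~\ref{as: A} holds with $d_0>0$ and $d/d_0 \le \alpha$, and let $r \ge 1$.
With probability at least $1-n^{-r}$,
$$
\|\LL(A_\tau) - \LL(\bar A_\tau)\|
\le C r \alpha^2 \log^3(d) \Big( \frac{1}{\sqrt d} + \frac{1}{\sqrt{n\tau}} \Big)
\quad \text{for all } \tau > 0.
$$
\end{theorem}

Our argument gives the following stronger statement.

\begin{theorem}[Concentration without logarithms] \label{thm: main}
Suppose Assumption~\ref{as: A} holds, and let $r \ge 1$. With probability at least $1-n^{-r}$,
$$
\|\LL(A_\tau) - \LL(\bar A_\tau)\| \le C \alpha_\tau^{3/2} \sqrt{\frac{r}{n\tau}}
\quad \text{for all } \tau > 0,
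\qquad \text{where } \alpha_\tau = \frac{d + n\tau}{d_0 + n\tau}.
$$
\end{theorem}

Theorem~\ref{thm: LLV} follows at once, since $1 \le \alpha_\tau \le \alpha$, $r \ge 1$ and
$\log d \ge 1$.

\begin{remark}[The rate is optimal]
Consider $G(n,d/n)$ with $d$ fixed, and let $n\tau = \ell$ be a fixed positive integer. With
probability tending to one, some component is a star with $\ell$ leaves \cite{ER}. The row of
$\LL(A_\tau) - \LL(\bar A_\tau)$ indexed by its center has $\ell$ entries of magnitude
$(2\ell(\ell+1))^{-1/2} + o(1)$. So the norm is at least $(2n\tau+2)^{-1/2} - o(1)$.
\end{remark}

\subsection{A two-term bound}

Theorem~8.4 of \cite{LLV15} refines Theorem~\ref{thm: LLV} so that the coefficient of
$1/\sqrt{n\tau}$ does not involve $\alpha$. A short supplement to our proof covers this
refinement as well.

\begin{theorem}[Two-term bound] \label{thm: two-term}
Under the hypotheses of Theorem~\ref{thm: LLV}, with probability at least $1-n^{-r}$,
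$$
\|\LL(A_\tau) - \LL(\bar A_\tau)\|
\le C \sqrt r \Big( \frac{\alpha^2}{\sqrt d} + \frac{1}{\sqrt{n\tau}} \Big)
\quad \text{for all } \tau > 0.
$$
\end{theorem}

\subsection{Earlier proofs}

The argument in \cite{LLV15} builds a core of the graph by two nested iterations of
Grothendieck's inequality and factorization. A further iteration splits the residual into
sparse rows and sparse columns. Gao, Ma, Zhang and Zhou \cite{GMZZ} improved the bound on the
core by the method of Kahn and Szemer\'edi \cite{FKS}, which Feige and Ofek \cite{FO} had
adapted to sparse graphs. That method treats light and heavy pairs of coordinates separately,
and the heavy pairs call for a case analysis over dyadic scales. Lucca and Pesenti \cite{LP}
and Zhou and Zhu \cite{ZZ} have recently reorganized it for random tensors, still with separate
estimates for the two kinds of pairs.

The simplest earlier treatment of the Laplacian that we know is in the second paper of Le,
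Levina and Vershynin \cite{LLV17}. It iterates Grothendieck--Pietsch factorization to split the
edges into three classes, deduces concentration of reweighted adjacency matrices, and then
passes to the Laplacian. In our notation, the outcome is that for a given $\tau$,
\begin{equation} \label{eq: LLV17}
\|\LL(A_\tau) - \LL(\bar A_\tau)\|
\le \frac{C r^2}{\sqrt{n\tau}} \Big( 1 + \frac{d}{n\tau} \Big)^{5/2}
\end{equation}
with probability at least $1-e^{-r}$. This removes the logarithms when $n\tau$ is of order $d$.
Chen, Hu and Li \cite{CHL} lowered the exponent $5/2$ to $1/2$, taking the adjacency estimate of
\cite{LLV17} as an input. Neither bound contains Theorem~\ref{thm: LLV}, since neither tends to
zero when $n\tau = \sqrt d \to \infty$. Theorem~\ref{thm: main} with $d_0=0$ implies
\eqref{eq: LLV17} with exponent $3/2$, although it does not give the exponent of \cite{CHL}.

Several of our ingredients have precedents. Pairs of coordinates of very different sizes are
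charged to the degrees in \cite{FKS, FO}. Bilu and Linial \cite[Lemma~3.3]{BL} combine this
device with a reduction to sign vectors, losing a logarithm, and their lemma is the closest
relative of Section~\ref{s: truncation}. Integration over level sets is familiar from proofs of
Cheeger's inequality. Lemma~\ref{lem: sign} is a variant of the $\ell_\infty \to \ell_1$ bounds
in \cite{GV, LLV15} and of the $\ell_\infty \to \ell_2$ bound on blocks in \cite{LLV17}. As in
\cite{LLV17}, we separate the fluctuation of the edges from that of the degrees. Our
contribution is a truncation of the quadratic form that lets a single such bound do all the work.

\medskip

Section~\ref{s: outline} describes the idea. Sections~\ref{s: sign}--\ref{s: proof} contain the
whole proof of Theorem~\ref{thm: main}, and hence of Theorem~\ref{thm: LLV}.
Section~\ref{s: two-term} is needed only for Theorem~\ref{thm: two-term}.

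\section{Outline of the argument} \label{s: outline}

From now on, inner products and norms of vectors are {\em normalized}:
$$
\ip{x}{y} = \frac1n \sum_{i=1}^n x_i y_i, \qquad
\|x\|_p = \Big( \frac1n \sum_{i=1}^n |x_i|^p \Big)^{1/p}, \qquad \|x\|_\infty = \max_i |x_i|.
$$
Thus $\|x\|_p$ is non-decreasing in $p$, and operator norms are unaffected. We put
$W = A - \bar A$ and denote the row sums of $A$ and $\bar A$ by $d_i$ and $\bar d_i$.

Any vector can be written as $x = \int_0^\infty u_s \, ds$, where $u_s \in \{-1,0,1\}^n$ records
the signs of the coordinates of $x$ that exceed $s$ in magnitude. Therefore
$$
\ip{x}{Mx} = \int_0^\infty \!\! \int_0^\infty \ip{u_s}{M u_t} \, ds \, dt.
$$
We keep only the part of this integral over the cone $\e s < t < s/\e$. For $M = A_\tau$, the
error is at most $\frac{\e}{n} \sum_i (d_i + n\tau) x_i^2$. The normalization in the Laplacian
makes this quantity equal to $\e$, however irregular the degrees are.

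By symmetry, it is enough to treat the half of the cone where $t>s$. Integrating in $t$ gives a
vector $y_s$ that is bounded by $s/\e$ and lives on the support of $u_s$. If that support has
size $k$, a union bound for $\ip{u_s}{W y_s}$ involves only $(en/k)^{O(k)}$ events, and
Chernoff's method is strong enough to pay for them. It remains to integrate in $s$. The same
union bound, with $\one$ in place of $y_s$, controls the degrees.

\section{Concentration against sign vectors} \label{s: sign}

\subsection{The union bound}

The next lemma is the only probabilistic step. Throughout, $K = 128$.

\begin{lemma}[Concentration against sign vectors] \label{lem: sign}
Suppose Assumption~\ref{as: A} holds, and let $r \ge 1$. With probability at least $1-n^{-r}$,
every $u \in \{-1,0,1\}^n$ and every $y \in \R^n$ that is constant outside the support of $u$
satisfy
\begin{equation} \label{eq: sign}
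|\ip{u}{Wy}| \le K \big( r \mu \|y\|_\infty + \sqrt{rd} \, \mu^{7/8} \|y\|_2 \big),
\end{equation}
where $\mu = \|u\|_1$ is the fraction of non-zero coordinates of $u$.
\end{lemma}

\begin{proof}
Fix $u$ with $k = \mu n \ge 1$ non-zero coordinates. The admissible vectors $y$ form a space of
dimension at most $k+1$, which we equip with the norm
$$
\|y\|_* = \|y\|_\infty + \sqrt{d/r} \, \mu^{-1/8} \|y\|_2.
$$
Inequality \eqref{eq: sign} says that the functional $f(y) = u^\tran W y$ has norm at most
$Krk$ on this space. Let $\NN_u$ be a maximal $\frac12$-separated subset of the unit ball.
Comparing volumes gives $|\NN_u| \le 5^{k+1}$, and maximality gives
$\|f\| \le \max_{\NN_u} f + \frac12 \|f\|$. So it suffices to show that $f \le Krk/2$ on $\NN_u$.

Fix $y \in \NN_u$ and write $\frac12 f(y) = \sum_{i \le j} c_{ij} W_{ij}$, where
$c_{ij} = (u_i y_j + u_j y_i)/2$ for $i<j$ and $c_{ii} = u_i y_i/2$. Since $\|y\|_* \le 1$, we
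have $|c_{ij}| \le 1$ and
$$
\sum_{i \le j} p_{ij} c_{ij}^2 \le \frac{d}{2n} \sum_{i,j=1}^n u_i^2 y_j^2
= \frac{kd}{2} \|y\|_2^2 \le \frac{rk}{2} \mu^{1/4}.
$$
For $\lambda > 0$ and $|c| \le 1$, the inequality $1+t \le e^t$ and the exponential series give
$$
\E e^{\lambda c W_{ij}} \le \exp \big( p_{ij} (e^{\lambda c} - 1 - \lambda c) \big)
\le \exp ( p_{ij} c^2 e^\lambda ).
$$
Choose $\lambda$ so that $e^\lambda = (e/\mu)^{1/4}$. By independence,
$\E e^{\lambda f(y)/2} \le e^{rk}$, and Markov's inequality yields
$$
\Prob \{ f(y) > Krk/2 \} \le e^{rk} (e/\mu)^{-8rk} \le (en/k)^{-7rk}.
$$

For a given $k$, the number of pairs $(u,y)$ with $y \in \NN_u$ is at most
$\binom nk 2^k 5^{k+1} \le (50en/k)^k \le (en/k)^{5k}$. Since $(en/k)^k \ge \max(n, e^k)$ for
$1 \le k \le n$, the total probability of failure is at most
$$
\sum_{k=1}^n (en/k)^{-2rk} \le n^{-r} \sum_{k=1}^n e^{-k} \le n^{-r}.
$$
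This proves the lemma.
\end{proof}

For the rest of the paper, we fix a realization of $A$ that satisfies \eqref{eq: sign}. This
condition does not involve $\tau$, so our conclusions will hold for all $\tau$ simultaneously.

\subsection{Deviations of the degrees}

Let $g = W\one$, so that $g_i = d_i - \bar d_i$. Denote by $g_k^*$ the $k$-th largest of the
numbers $|g_i|$.

\begin{lemma}[Degrees] \label{lem: degrees}
We have $g_k^* \le K (r + \sqrt{rd}) (n/k)^{1/8}$ for all $k$, and
$\|g\|_4 \le 2K \sqrt{r(d+r)}$.
\end{lemma}

\begin{proof}
Let $u$ be supported on the $k$ coordinates where $|g_i|$ is largest, with $u_i = \pm1$ and
$u_i g_i = |g_i|$ there. Then $(k/n) g_k^* \le \ip{u}{W\one}$, and \eqref{eq: sign} with
$y = \one$ gives the first claim. The second follows because
$\frac1n \sum_{k=1}^n (n/k)^{1/2} \le 2$ and $r + \sqrt{rd} \le \sqrt{2r(d+r)}$.
\end{proof}

\section{Truncation of the quadratic form} \label{s: truncation}

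\subsection{The truncated form}

Fix $\e \in (0,1)$. For $s>0$ and $\xi \in \R$, let $\chi_s(\xi) = \sign(\xi)$ if $|\xi| > s$,
and $\chi_s(\xi) = 0$ otherwise. Then $\int_0^\infty \chi_s(\xi) \, ds = \xi$. For a symmetric
matrix $M$, define
$$
Q_M(x) = \frac1n \sum_{i,j=1}^n M_{ij} \, \varphi(x_i,x_j),
\qquad \text{where} \quad
\varphi(\xi,\eta) = \int_0^\infty \!\! \int_{\e s}^{s/\e} \chi_s(\xi) \chi_t(\eta) \, dt \, ds.
$$
The function $\varphi$ is symmetric, and $Q_M$ is linear in $M$.

\begin{lemma}[Accuracy and stability] \label{lem: truncation}
Let $M$ be a symmetric matrix with entries in $[0,\rho/n]$. For all $x, \bar x \in \R^n$,
\begin{align}
|\ip{x}{Mx} - Q_M(x)| &\le \frac{\e}{n} \sum_{i=1}^n (M\one)_i \, x_i^2, \label{eq: accuracy} \\
|Q_M(x) - Q_M(\bar x)| &\le \rho \, \|x - \bar x\|_1 \big( \|x\|_1 + \|\bar x\|_1 \big).
\label{eq: stability}
\end{align}
\end{lemma}

\begin{proof}
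The number $|\xi\eta - \varphi(\xi,\eta)|$ is the area of the part of the rectangle
$[0,|\xi|] \times [0,|\eta|]$ where $t \le \e s$ or $s \le \e t$. This part is covered by two
triangles, of areas $\e\xi^2/2$ and $\e\eta^2/2$. Summing over the pairs
$(\xi,\eta) = (x_i,x_j)$ with weights $M_{ij}/n$ gives \eqref{eq: accuracy}.

Each $\chi_s$ is non-decreasing, so
$\int_0^\infty |\chi_s(\xi) - \chi_s(\xi')| \, ds = |\xi - \xi'|$. Changing one argument of
$\varphi$ at a time, we get
$$
|\varphi(x_i,x_j) - \varphi(\bar x_i, \bar x_j)|
\le |x_i - \bar x_i| \, |x_j| + |\bar x_i| \, |x_j - \bar x_j|.
$$
Summing with the same weights gives \eqref{eq: stability}.
\end{proof}

\subsection{The truncated form concentrates}

\begin{lemma}[Concentration of the truncated form] \label{lem: noise}
For all $x \in \R^n$,
$$
|Q_W(x)| \le K \Big( \frac{r}{\e} \|x\|_2^2 + 14 \sqrt{rd} \, \|x\|_{4/3} \|x\|_2 \Big).
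$$
\end{lemma}

\begin{proof}
Put $u_s = (\chi_s(x_i))_{i=1}^n$, $\mu(s) = \|u_s\|_1$ and $y_s = \int_s^{s/\e} u_t \, dt$. The
regions $t>s$ and $t<s$ contribute equally to $Q_W(x)$, so
\begin{equation} \label{eq: representation}
Q_W(x) = 2 \int_0^\infty \ip{u_s}{W y_s} \, ds.
\end{equation}
The vector $y_s$ vanishes outside the support of $u_s$, and its $i$-th coordinate has magnitude
at most $\min(s/\e, |x_i|)$. Hence \eqref{eq: sign} gives
$$
|\ip{u_s}{W y_s}| \le K \Big( \frac{r}{\e} \, s \mu(s) + \sqrt{rd} \, \mu(s)^{7/8} \|x\|_2 \Big).
$$
Now $\mu(s)$ is the fraction of indices with $|x_i|>s$, so
$\mu(s) \le \min(1, \|x\|_{4/3}/s)^{4/3}$ by Markov's inequality. Therefore
\begin{equation} \label{eq: integrals}
2 \int_0^\infty s \mu(s) \, ds = \|x\|_2^2, \qquad
\int_0^\infty \mu(s)^{7/8} \, ds
\le \int_0^\infty \min \Big( 1, \frac{\|x\|_{4/3}}{s} \Big)^{7/6} ds = 7 \|x\|_{4/3}.
\end{equation}
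Inserting these bounds in \eqref{eq: representation} proves the lemma.
\end{proof}

\section{Normalization by the degrees, and proof of Theorem~\ref{thm: main}} \label{s: proof}

Fix $\tau>0$ and set
$$
m = d_0 + n\tau, \qquad \e = \sqrt{\frac{r}{n\tau}}, \qquad \delta = 2K \sqrt{\alpha_\tau} \, \e,
$$
so that $d + n\tau = \alpha_\tau m$. Two Laplacians differ by at most $2$ in norm, so we may
assume that $\delta \le 1$. In particular, $\e < 1$ and $r \le n\tau$.

\subsection{The normalizing factors}

Let $a_i = (d_i + n\tau)^{-1/2}$ and $b_i = (\bar d_i + n\tau)^{-1/2}$. Then
$a_i \le 1/\sqrt{n\tau}$, $b_i \le 1/\sqrt m$, and
\begin{equation} \label{eq: a-b}
|a_i - b_i| = |g_i| \, \frac{a_i^2 b_i^2}{a_i + b_i} \le |g_i| \, a_i b_i^2.
\end{equation}
By Lemma~\ref{lem: degrees},
$$
\|a-b\|_4 \le \frac{2K \sqrt{r(d+n\tau)}}{m \sqrt{n\tau}} = \frac{\delta}{\sqrt m}.
$$
Take any $z$ with $\|z\|_2 = 1$, and put $x_i = a_i z_i$ and $\bar x_i = b_i z_i$. H\"older's
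inequality with $\frac34 = \frac14 + \frac12$ and the bounds above give
\begin{equation} \label{eq: norms}
\|x - \bar x\|_{4/3} \le \frac{\delta}{\sqrt m}, \qquad
\|\bar x\|_{4/3} \le \frac{1}{\sqrt m}, \qquad
\|x\|_{4/3} \le \frac{2}{\sqrt m}, \qquad
\|x\|_2 \le \frac{1}{\sqrt{n\tau}}.
\end{equation}

\subsection{Comparing the two Laplacians}

We have to bound
$$
\Delta := \ip{z}{(\LL(\bar A_\tau) - \LL(A_\tau)) z}
= \ip{x}{A_\tau x} - \ip{\bar x}{\bar A_\tau \bar x}.
$$
The row sums of $A_\tau$ and $\bar A_\tau$ are $a_i^{-2}$ and $b_i^{-2}$. So by
\eqref{eq: accuracy}, truncating either form on the right costs at most $\e \|z\|_2^2 = \e$.
Since $A_\tau = W + \bar A_\tau$, it follows that
\begin{equation} \label{eq: three terms}
|\Delta| \le 2\e + |Q_W(x)| + |Q_{\bar A_\tau}(x) - Q_{\bar A_\tau}(\bar x)|.
\end{equation}
Lemma~\ref{lem: noise} and \eqref{eq: norms} give
$$
|Q_W(x)| \le K \big( \e + 28 \sqrt{d/m} \; \e \big) \le 29 K \sqrt{\alpha_\tau} \, \e.
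$$
For the last term we use \eqref{eq: stability} with $\rho = d+n\tau$. Since
$\|\cdot\|_1 \le \|\cdot\|_{4/3}$, the bounds \eqref{eq: norms} give
$$
|Q_{\bar A_\tau}(x) - Q_{\bar A_\tau}(\bar x)|
\le \alpha_\tau m \cdot \frac{\delta}{\sqrt m} \cdot \frac{3}{\sqrt m}
= 6K \alpha_\tau^{3/2} \e.
$$
Altogether $|\Delta| \le 36 K \alpha_\tau^{3/2} \e$. The difference of the Laplacians is
symmetric, so its norm is the supremum of $|\Delta|$ over $z$. This proves
Theorem~\ref{thm: main}, and with it Theorem~\ref{thm: LLV}. \qed

\section{Proof of Theorem~\ref{thm: two-term} (two-term bound)} \label{s: two-term}

We keep $\e$, $a$, $b$, $z$, $x$ and $\bar x$ as above, and estimate the terms of
\eqref{eq: three terms} more carefully. The symbol $\lesssim$ hides absolute constants.

If $n\tau \ge d$, then $\alpha_\tau \le 2$ and Theorem~\ref{thm: main} suffices. So let
$n\tau < d$, and put $\theta = \alpha^2 \sqrt{r/d}$. We must show that
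$|\Delta| \lesssim \e + \theta$, and we may assume that $\e, \theta \le (4K)^{-2}$. In
particular, $r \le d$.

Let $B = \{ i : d_i < \bar d_i/2 \}$ and $\nu = |B|/n$. On $B$ we have $|g_i| \ge d/(2\alpha)$,
so the first claim of Lemma~\ref{lem: degrees} gives
$$
\nu \le \big( 4K \alpha \sqrt{r/d} \big)^8 = (4K)^8 \theta^4 (r/d)^2 \le (r/d)^2.
$$
We have $b_i \le \sqrt{\alpha/d}$ for all $i$, and $a_i \le \sqrt{2\alpha/d}$ for $i \notin B$.
Use \eqref{eq: a-b} outside $B$, and $|a_i - b_i| \le 1/\sqrt{n\tau}$ on $B$. For
$q \in \{2,4\}$ this yields
$$
\|a-b\|_q \lesssim \sqrt{rd} \, \Big( \frac{\alpha}{d} \Big)^{3/2} + \frac{\nu^{1/q}}{\sqrt{n\tau}}
= \frac{\theta}{\sqrt{\alpha d}} + \frac{\nu^{1/q}}{\sqrt{n\tau}}.
$$
The last summand is at most $\e/\sqrt d$ for $q=4$, and at most
$\e \sqrt r/d \le \theta/\sqrt{\alpha d}$ for $q=2$. By H\"older's inequality,
$$
\|x\|_{4/3} + \|\bar x\|_{4/3} \lesssim \sqrt{\alpha/d}, \qquad
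\|x - \bar x\|_1 \lesssim \theta/\sqrt{\alpha d}.
$$
Thus \eqref{eq: stability} with $\rho = 2d$ gives
$|Q_{\bar A_\tau}(x) - Q_{\bar A_\tau}(\bar x)| \lesssim \theta$.

For $Q_W(x)$ we return to \eqref{eq: representation}. Bound the coordinates of $y_s$ by $|x_i|$
outside $B$ and by $s/\e$ on $B$. Since $y_s$ vanishes outside the support of $u_s$,
$$
\|y_s\|_2 \le \sqrt{\frac{2\alpha}{d}} + \frac{s}{\e} \min(\mu(s), \nu)^{1/2}
\le \sqrt{\frac{2\alpha}{d}} + \frac{s}{\e} \, \mu(s)^{1/8} \sqrt{\frac rd},
$$
where we used $\min(\mu,\nu)^{1/2} \le \mu^{1/8} \nu^{1/4}$ for $\mu,\nu \in [0,1]$. Now
\eqref{eq: sign} gives
$$
|\ip{u_s}{W y_s}| \lesssim \frac{r}{\e} \, s \mu(s) + \sqrt{\alpha r} \, \mu(s)^{7/8}.
$$
Integrating by means of \eqref{eq: integrals}, we obtain
$$
|Q_W(x)| \lesssim \frac{r}{\e} \|x\|_2^2 + \sqrt{\alpha r} \, \|x\|_{4/3}
\lesssim \e + \alpha \sqrt{r/d} \le \e + \theta.
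$$
By \eqref{eq: three terms}, $|\Delta| \lesssim \e + \theta$, as required. \qed

\begin{remark}[The refined bound of \cite{LLV15}]
Theorem~8.4 of \cite{LLV15} has the right-hand side
$C' r \alpha^2 \log^3(d)/\sqrt d + 20 \sqrt{r \log d}/\sqrt{n\tau}$. This follows from
Theorem~\ref{thm: two-term} when $20\sqrt{\log d} \ge C$. Otherwise $d$ is bounded by an
absolute constant, and the first term alone exceeds $2$ once $C'$ is large enough.
\end{remark}

\end{document}
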